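\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\title{Counting pseudo-Anosovs by passing to a quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choi's theorem that, for any finite generating set of a mapping class group, the non-pseudo-Anosov elements make up a proportion $O(R^{-1/2})$ of the ball of radius $R$. The proof yields the exponential rate of Ding and Yang at no extra cost. Up to inversion and $O(R)$ choices, a non-pseudo-Anosov element is determined by its first half and by the image of its second half in a fixed quotient group. An injective insertion map shows that this quotient has smaller growth rate.

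\noindent{\bf MSC classes:} 20F65, 20F67, 20F69, 57K20
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a group acts on a hyperbolic space, one expects a typical element to act loxodromically. This is delicate to prove if elements are drawn uniformly from a large ball in a Cayley graph, because word geodesics may wander and backtrack when they are mapped to the hyperbolic space.

The basic example is the mapping class group $\Mod(\Sigma)$ of an orientable finite-type surface $\Sigma$ of negative Euler characteristic, other than the three-punctured sphere. Here the loxodromic elements are the pseudo-Anosovs. Rivin \cite{Riv} and Maher \cite{Mah} showed that they are typical for random walks. The corresponding conjecture for the word metric balls $B_S(R)$ (see \cite[Conjecture 3.15]{Far}) was proved by I. Choi \cite{Choi}, with the error bound $K/\sqrt R$ and then with a superpolynomial one. L. Ding and W. Yang \cite{DY} recently obtained an exponential bound. The purpose of this paper is to give a much simpler proof.

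\begin{theorem}\label{thm:main}
For every finite generating set $S$ of $\Mod(\Sigma)$ there are $K,c>0$ such that
\[
\frac{\#\{g\in B_S(R): g \text{ is not pseudo-Anosov}\}}{\#B_S(R)}\le Ke^{-cR}\qquad\text{for all } R>0.
\]
\end{theorem}

Since $\sqrt R\,e^{-cR}$ is bounded, this contains \cite[Theorem 1]{Choi}. We deduce it from the following statement, in which $\tau$ denotes stable translation length on $X$.

\begin{theorem}\label{thm:general}
Let $G$ be a finitely generated group of exponential growth that acts on a $\delta$-hyperbolic space $X$ with a loxodromic WPD element. For every finite generating set $S$ of $G$ and every $T\ge 0$ there are $K,c>0$ such that
\[
\frac{\#\{g\in B_S(R): \tau(g)\le T\}}{\#B_S(R)}\le Ke^{-cR}\qquad\text{for all } R>0.
\]
\end{theorem}

Both statements also follow from \cite{DY}. What is new here is the proof.

\subsection{Context and related results}

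Cumplido and Wiest \cite{CW} proved that pseudo-Anosovs have positive lower density. Exponential genericity for special generating sets was obtained in \cite{ChoiExp} and \cite{DMZ}, and Yang \cite{Yan} treated metrics that admit a strongly contracting element.

We know of three earlier proofs for arbitrary generating sets. The original one \cite{Choi} starts from the weak contraction of pseudo-Anosov axes in the Cayley graph, a theorem of Behrstock and of Duchin and Rafi. It develops estimates for concatenations of such axes and uses them to bound the fibers of a replacement map. Choi's second proof \cite{ChoiAH} uses a weaker contraction derived from WPD and gives no rate. Ding and Yang \cite{DY} work in a projection complex. They prove in turn an anchored length estimate for word geodesics, a multiplicity bound for an insertion map, a growth gap for elements of small displacement, a recurrence theorem for word geodesics, and a conjugacy shortening dichotomy. As an application they obtain \emph{growth tightness}: the quotient by an infinite normal subgroup has strictly smaller growth rate.

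Each of these proofs controls the position of word geodesics relative to axes. We need no such control. The only comparison that we make between the word metric and the metric of $X$ is that the orbit map is Lipschitz. We also reverse the order of \cite{DY}: growth tightness for one quotient is proved first, and genericity is deduced from it.

Two ingredients are borrowed. The first is Proposition \ref{prop:normal}, a known small cancellation statement that involves no word metric. It belongs to the theory of rotating families of Dahmani, Guirardel and Osin \cite{DGO}. Its second part is a version of Lyndon's identity theorem \cite{Lyn} and follows from Sun's Cohen--Lyndon theorem \cite{Sun}. To keep all of the work visible we prove it in full, by the windmill method of \cite{DGO}, run with projections as in Clay, Mangahas and Margalit \cite{CMM}. The second is the idea of inserting elements of a normal subgroup among shortest coset representatives, which is customary in the study of growth tightness \cite{AL,ACT}. To our knowledge, the new points are the use of the identity theorem to decode the insertions (Section \ref{sec:quotient}) and the passage from the quotient to genericity (Section \ref{sec:generic}).

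The papers \cite{Choi} and \cite{DY} also contain linear lower bounds for the translation lengths of generic elements. We do not reprove those refinements.

\subsection{Strategy}

In a free group, an element of small translation length has the form $wew^{-1}$ with $e$ short. Its first half nearly determines its second half, so such elements are rare. A weaker form of this survives in general. Cut $g\in B_S(2n)$ into halves, $g=ab$. If $\tau(g)$ is small, then $g$ almost fixes a point $p$. After possibly inverting $g$, we can take $p$ on the geodesic from the basepoint $x_0$ to $ax_0$. So $a$ leaves only $O(n)$ choices for $p$.

The action need not be proper, and many elements may almost fix $p$. Let $N$ be the normal closure of a high power $f$ of a pseudo-Anosov. Nontrivial elements of $N$ move every point far, so the elements that almost fix $p$ have distinct images in $G/N$. Hence $a$, $p$ and the coset $bN$ determine $g$.

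It remains to see that $G/N$ grows more slowly than $G$. Take a shortest word representing a coset and insert $f$ at a set of positions. The coset does not change, so the resulting element remembers the original word. It also remembers the positions, because the corresponding conjugates of $f$ are linearly independent in an abelian quotient of $N$, provided we keep to a suitable positive proportion of the positions. These extra elements force $G$ to grow faster than $G/N$.

\section{Preliminaries}\label{sec:prelim}

Write $(y,z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. We call a geodesic space $(X,d)$ \emph{$\delta$-hyperbolic} if, for all geodesics $[x,y]$, $[x,z]$ and all $0\le t\le (y,z)_x$, the points at distance $t$ from $x$ on these geodesics are at most $\delta$ apart. Then each side of a geodesic triangle lies within $\delta$ of the union of the other two.

For an isometry $g$ let $\tau(g)=\lim_n d(x,g^nx)/n$. This does not depend on $x$ and is at most $d(x,gx)$. An element $\varphi$ of a group $G$ acting isometrically on $X$ is \emph{loxodromic} if $\tau(\varphi)>0$. It is \emph{WPD} if for all $x\in X$ and $r>0$ there is $n$ such that only finitely many elements of $G$ move both $x$ and $\varphi^nx$ by at most $r$. We quote two standard facts.

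\begin{fact}\label{fact:mod}
The group $\Mod(\Sigma)$ has exponential growth. It acts on a $\delta$-hyperbolic space so that the loxodromic elements are exactly the pseudo-Anosovs, and these are WPD.
\end{fact}

The space is the curve graph; see \cite[Theorem 1.1, Proposition 4.6]{MM} and \cite[Proposition 11]{BF}. For the once-punctured torus and the four-punctured sphere one can use the proper action on $\mathbb H^2$ through $\mathrm{PSL}(2,\Z)$. In all cases $\Mod(\Sigma)$ contains pseudo-Anosovs and a free group of rank two \cite{FM}.

From now on $G$, $X$ and $S$ are as in Theorem \ref{thm:general}. Fix a loxodromic WPD element $\varphi$ and a basepoint $x_0\in X$.

\begin{fact}[{\cite[Proposition 6]{BF}, \cite[Lemma 6.5 and the proof of Theorem 6.8]{DGO}}]\label{fact:E}
There is a subgroup $E\le G$, containing $\langle\varphi\rangle$ with finite index, with the following property. For each $r$ there is $r'$ such that, for all $g\notin E$, the set of points of $Ex_0$ within distance $r$ of $gEx_0$ has diameter at most $r'$.
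\end{fact}

Put $A=Ex_0$ and call the translates $gA$ \emph{axes}. Since $A$ is unbounded, its stabilizer is exactly $E$. For an axis $Y$, let $\pi_Y(x)$ be the set of points of $Y$ nearest to $x$. For points or nonempty subsets $U,U'$ of $X$, put
\[
d_Y(U,U')=\diam\big(\pi_Y(U)\cup\pi_Y(U')\big),\qquad d_Y(U)=\diam \pi_Y(U).
\]
The function $d_Y$ satisfies the triangle inequality, and $d_{gY}(gU,gU')=d_Y(U,U')$. The next two facts are well known (cf. \cite{Beh,BBF} and \cite{CDP}). They are proved in Appendix \ref{app}.

\begin{fact}\label{fact:proj}
There is $\theta\ge1$ such that, for all $x,y\in X$ and all axes $Y\ne Z$:
\begin{enumerate}
\item $d_Y(x,y)\le d(x,y)+\theta$;
\item (Behrstock's inequality) $d_Y(x,Z)\le\theta$ or $d_Z(x,Y)\le\theta$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:tau}
Every isometry $g$ of $X$ satisfies $d(x_0,gx_0)-2(gx_0,g^{-1}x_0)_{x_0}\le\tau(g)+2\delta$.
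\end{fact}

Finally, let $\|g\|$ be the word length of $g$ in $S\cup S^{-1}$, so that $B_S(R)=\{g:\|g\|\le R\}$. With $C_0=\max_{s\in S}d(x_0,sx_0)$ we have $d(x_0,gx_0)\le C_0\|g\|$. By submultiplicativity and exponential growth,
\begin{equation}\label{eq:fekete}
\lambda:=\lim_{n\to\infty}\big(\#B_S(n)\big)^{1/n}>1\qquad\text{and}\qquad \#B_S(n)\ge\lambda^n\quad(n=0,1,2,\dots).
\end{equation}

\section{The normal closure of a high power}\label{sec:normal}

Fix $D\ge0$ and put $L=D+27\theta$. The normal core of $\langle\varphi\rangle$ in $E$ is infinite cyclic, so all of its subgroups are normal in $E$. We can therefore choose a power $f$ of $\varphi$ with $\langle f\rangle\lhd E$ and $\tau(f)\ge L$. For an axis $Y=gA$, the group $R_Y=g\langle f\rangle g^{-1}$ depends only on $Y$. It preserves $Y$, hence commutes with $\pi_Y$, and so
\begin{equation}\label{eq:spin}
d_Y(x,cx)\ge\tau(c)\ge L\qquad\text{for all }x\in X\text{ and } c\in R_Y\setminus\{id\}.
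\end{equation}
Let $N$ be the normal closure of $f$ in $G$. It is generated by the groups $R_Y$. Let $V$ be the vector space over $\Z/2\Z$ whose basis is the set of $N$-orbits of axes, and let $e_Y\in V$ be the orbit of $Y$.

\begin{prop}[{cf. \cite{DGO,Sun,CMM}}]\label{prop:normal}\leavevmode
\begin{enumerate}
\item $d(p,hp)>D$ for all $p\in X$ and $h\in N\setminus\{id\}$.
\item There is a homomorphism $\chi:N\to V$ such that $\chi(gfg^{-1})=e_{gA}$ for all $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $p\in X$. A \emph{windmill} consists of a subgroup $H\le N$, a homomorphism $\chi:H\to V$, an $H$-invariant set $\A$ of axes, and an $H$-invariant set $W\subseteq X$ containing $p$, such that:
\begin{itemize}
\item[(W1)] $d(p,hp)>D$ for all $h\in H\setminus\{id\}$;
\item[(W2)] if $Y\in\A$, then $R_Y\le H$ and $\chi$ sends both generators of $R_Y$ to $e_Y$;
\item[(W3)] if $Y\notin\A$, then $d_Y(W)\le10\theta$.
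\end{itemize}
We will show that every windmill extends to a windmill $(H',\chi',\A',W')$ in which $W'$ contains the $1$-neighborhood of $W$. This suffices. Indeed, start with $H=\{id\}$, $\A=\emptyset$, $W=\{p\}$ and iterate. The sets $W$ exhaust $X$ and each axis is unbounded, so by (W3) each axis eventually belongs to $\A$. Thus the groups $H$ exhaust $N$. As $p$ is arbitrary, (W1) and (W2) give the proposition.

Given a windmill, let $\B$ be the $H$-invariant set of axes $Y\notin\A$ with $d_Y(W)>2\theta$. Then
\begin{equation}\label{eq:near}
\text{for each $Y\in\B$ and each axis $Z\neq Y$, some $w\in W$ satisfies $d_Z(w,Y)\le\theta$.}
\end{equation}
Otherwise Behrstock's inequality would give $d_Y(w,Z)\le\theta$ for all $w\in W$, and so $d_Y(W)\le2\theta$.

A \emph{reduced word} is a product $g=c_1\cdots c_k$, $k\ge0$, with $c_j\in R_{Y_j}\setminus\{id\}$, $Y_j\in\B$ and $Y_j\ne Y_{j+1}$.

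\smallskip\noindent\emph{Step 1: ping-pong.} We claim that for every reduced word $g$ and all $w,w'\in W$,
\begin{align}
d_{Y_1}(w,gw')&\ge L-12\theta &&\text{if }k\ge1,\label{eq:big}\\
d_Y(w,gw')&\le12\theta &&\text{if $Y\in\B$, and $k=0$ or $Y\ne Y_1$.}\label{eq:small}
\end{align}
We use induction on $k$. The case $k=0$ follows from (W3). Let $k\ge1$. Applying \eqref{eq:small} to $c_2\cdots c_k$ and the axis $Y_1$, and then \eqref{eq:spin} to $c_1$, gives \eqref{eq:big}. Now let $Y\in\B\setminus\{Y_1\}$. By \eqref{eq:near} there are $w_1,w_2\in W$ with $d_{Y_1}(w_1,Y)\le\theta$ and $d_Y(w_2,Y_1)\le\theta$. By \eqref{eq:big} for $w_1$ we have $d_{Y_1}(gw',Y)\ge L-13\theta>\theta$, so $d_Y(gw',Y_1)\le\theta$ by Behrstock's inequality. Hence
\[
d_Y(w,gw')\le d_Y(w,w_2)+d_Y(w_2,Y_1)+d_Y(Y_1,gw')\le12\theta.
\]

\smallskip\noindent\emph{Step 2: the new group.} The group $F=\langle R_Y:Y\in\B\rangle$ is normalized by $H$. Put $H'=FH$ and $\A'=H'\cdot(\A\cup\B)$. If $g$ is a nonempty reduced word and $h\in H$, then \eqref{eq:big} and Fact \ref{fact:proj}(1) give
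\[
d(p,ghp)\ge L-13\theta>D.
\]
This proves (W1) for $H'$. It also shows that $F$ is the free product of the groups $R_Y$, $Y\in\B$, and that $H'=F\rtimes H$. Let $\psi:F\to V$ be the homomorphism sending the generators of $R_Y$ to $e_Y$ for $Y\in\B$. Since $e_{hY}=e_Y$ for $h\in N$, the map $\psi$ is invariant under conjugation by $H$. So $\chi'(gh)=\psi(g)+\chi(h)$ defines a homomorphism on $H'$ extending $\chi$. Condition (W2) holds for the axes in $\A\cup\B$, and by conjugation for all axes in $\A'$.

\smallskip\noindent\emph{Step 3: the new set.} Let $W'$ be the $1$-neighborhood of $H'W$. We claim that $d_Z(x,y)\le6\theta$ for all $Z\notin\A'$ and $x,y\in H'W$. Fact \ref{fact:proj}(1) then gives $d_Z(W')\le6\theta+2(1+\theta)\le10\theta$, which is (W3).

After translating $x,y,Z$ by an element of $H'$, we have $x\in W$ and $y\in gW$ for a reduced word $g=c_1\cdots c_k$. Put $g_j=c_1\cdots c_j$, and $Z_j=g_{j-1}Y_j=g_jY_j\in\A'$ for $1\le j\le k$. Applying \eqref{eq:small} to the words $c_{j-1}^{-1}\cdots c_1^{-1}$ and $c_{j+1}\cdots c_k$ gives $d_{Y_j}(g_{j-1}^{-1}x,\,g_j^{-1}y)\le24\theta$. By \eqref{eq:spin},
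\[
d_{Z_j}(x,y)=d_{Y_j}\big(g_{j-1}^{-1}x,\,c_jg_j^{-1}y\big)\ge L-24\theta>2\theta.
\]
So one of $d_{Z_j}(x,Z)$ and $d_{Z_j}(y,Z)$ exceeds $\theta$, and Behrstock's inequality gives
\[
d_Z(x,Z_j)\le\theta\quad\text{or}\quad d_Z(y,Z_j)\le\theta.
\]
Set $Z_0=\{x\}$, which satisfies the first alternative, and $Z_{k+1}=\{y\}$, which satisfies the second. Then some $j\in\{0,\dots,k\}$ has $d_Z(x,Z_j)\le\theta$ and $d_Z(y,Z_{j+1})\le\theta$. There are $u,v\in g_jW$ with $d_Z(u,Z_j)\le\theta$ and $d_Z(v,Z_{j+1})\le\theta$: take $u=x$ if $j=0$, take $v=y$ if $j=k$, and otherwise use \eqref{eq:near} translated by $g_j$. Finally $d_Z(u,v)\le2\theta$, because $g_j^{-1}Z\notin\A\cup\B$. The triangle inequality along $x,Z_j,u,v,Z_{j+1},y$ gives $d_Z(x,y)\le6\theta$.
\end{proof}

\section{Growth of the quotient}\label{sec:quotient}

We keep $f$ and $N$ as in Section \ref{sec:normal}.

\begin{prop}\label{prop:gap}
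There are $C>0$ and $1<\mu<\lambda$ such that, for every $n$, the ball $B_S(n)$ meets at most $C\mu^n$ cosets of $N$.
\end{prop}

\begin{proof}
Put $\ell=\|f\|$ and $\kappa=[E:\langle f\rangle]$. For each coset $u\in G/N$, fix a shortest word $s_1\cdots s_m$ representing an element of $u$, and write $\|u\|=m$. By minimality, the prefixes $g_i=s_1\cdots s_i$ lie in distinct cosets of $N$. If $e_{g_jA}=e_{g_iA}$, then $g_j$ belongs to $Ng_iE$, which is a union of at most $\kappa$ cosets of $N$. So we can fix a set $J_u\subseteq\{1,\dots,m\}$ with $\#J_u\ge m/\kappa$ such that the basis vectors $e_{g_iA}$, $i\in J_u$, are distinct.

For $I=\{i_1<\dots<i_k\}\subseteq J_u$, insert $f$ after the letter $s_i$ for each $i\in I$. This produces the element
\[
\Phi(u,I)=(g_{i_1}fg_{i_1}^{-1})\cdots(g_{i_k}fg_{i_k}^{-1})\,g_m,\qquad\text{with}\qquad\|\Phi(u,I)\|\le\|u\|+\ell\cdot\#I.
\]
The map $\Phi$ is injective. Indeed, the coset of $\Phi(u,I)$ is $u$, which determines the word $s_1\cdots s_m$ and the set $J_u$. By Proposition \ref{prop:normal}(2) we then know the vector
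\[
\chi\big(\Phi(u,I)\,g_m^{-1}\big)=\sum_{i\in I}e_{g_iA},
\]
which determines $I$. Therefore, for $0<z<1/\lambda$,
\[
\infty>\sum_{g\in G}z^{\|g\|}\ \ge\sum_{u\in G/N}z^{\|u\|}(1+z^\ell)^{\#J_u}\ \ge\sum_{u\in G/N}\Big(z(1+z^\ell)^{1/\kappa}\Big)^{\|u\|}.
\]
Take $z$ so close to $1/\lambda$ that $z(1+z^\ell)^{1/\kappa}>1/\lambda$, and then $\mu\in(1,\lambda)$ with $z(1+z^\ell)^{1/\kappa}\ge1/\mu$. The sum $C=\sum_u\mu^{-\|u\|}$ is finite, and at most $C\mu^n$ cosets have $\|u\|\le n$.
\end{proof}

\section{Genericity of pseudo-Anosovs}\label{sec:generic}

Fix $T\ge0$ and put $M=T+5\delta+2$. For each $a\in G$ choose a geodesic $[x_0,ax_0]$, and let $P(a)$ be the set of its points at integer distance from $x_0$. Thus $\#P(a)\le C_0\|a\|+1$.

\begin{lem}\label{lem:half}
If $g=ab$ and $\tau(g)\le T$, then $d(p,gp)\le M$ for some $p\in P(a)\cup P(b^{-1})$.
\end{lem}

\begin{proof}
Let $\gamma:[0,l]\to X$ be a geodesic from $x_0$ to $gx_0$. Put $t=\min\{(gx_0,g^{-1}x_0)_{x_0},\,l/2\}$ and $q=\gamma(t)$. The points $q$ and $g^{-1}\gamma(l-t)$ lie at distance $t$ from $x_0$ on geodesics to $gx_0$ and $g^{-1}x_0$, so they are at most $\delta$ apart. By Fact \ref{fact:tau},
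\[
d(q,gq)\le d\big(q,\gamma(l-t)\big)+\delta=l-2t+\delta\le T+3\delta.
\]
The geodesics $\gamma$, $[x_0,ax_0]$ and $g[x_0,b^{-1}x_0]$ form a triangle. Hence $q$ is within $\delta+1$ of a point of $P(a)\cup gP(b^{-1})$, and $g$ moves that point by at most $M$. Since $g$ moves $p$ and $gp$ by the same distance for every $p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $N$ be the subgroup of Section \ref{sec:normal} for $D=2M$, and let $C,\mu$ be given by Proposition \ref{prop:gap}. Put $n=\lceil R/2\rceil$. For $a\in B_S(n)$ and $p\in P(a)$, define
\[
Q(a,p)=\{g\in aB_S(n): d(p,gp)\le M\}.
\]
If $g,g'\in Q(a,p)$ lie in the same coset of $N$, then $g^{-1}g'\in N$ moves $p$ by $d(gp,g'p)\le2M$, so $g=g'$ by Proposition \ref{prop:normal}(1). Hence $\#Q(a,p)\le C\mu^n$.

Let $g\in B_S(R)$ satisfy $\tau(g)\le T$, and write $g=ab$ with $a,b\in B_S(n)$. By Lemma \ref{lem:half}, either $g\in Q(a,p)$ for some $p\in P(a)$, or $g^{-1}=b^{-1}a^{-1}\in Q(b^{-1},p)$ for some $p\in P(b^{-1})$. Therefore
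\[
\#\{g\in B_S(R):\tau(g)\le T\}\le2\cdot\#B_S(n)\cdot(C_0n+1)\cdot C\mu^n.
\]
By \eqref{eq:fekete} we have $\#B_S(R)\ge\lambda^{2n-2}$, so
\[
\frac{\#\{g\in B_S(R):\tau(g)\le T\}}{\#B_S(R)}\le\left(2C\lambda^2(C_0n+1)\frac{\#B_S(n)}{\lambda^n}\right)\Big(\frac\mu\lambda\Big)^n.
\]
The first factor grows subexponentially in $n$ by \eqref{eq:fekete}. Since $\mu<\lambda$ and $n\ge R/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $T=0$ to the action in Fact \ref{fact:mod}.
\end{proof}

\section{Counting problems in other groups}

Theorem \ref{thm:general} also applies to the other groups studied in \cite{Choi}. Call a subset \emph{exponentially generic} if the proportion of $B_S(R)$ outside it decays exponentially in $R$.

\begin{cor}[cf. \cite{Choi,DY}]
For every finite generating set, Morse elements are exponentially generic in a finitely generated acylindrically hyperbolic group, and pseudo-Anosov braids are exponentially generic in the braid group on $m\ge3$ strands.
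\end{cor}

\begin{proof}
An acylindrically hyperbolic group has exponential growth and acts acylindrically on a hyperbolic space with loxodromic elements \cite{Osi}. All of these elements are WPD, and they are Morse \cite[Theorem 1]{Sis}. Apply Theorem \ref{thm:general} with $T=0$.

For braids we use the reduction in \cite[Section 7.3]{Choi}. The quotient by the center has finite index in the mapping class group of the $(m+1)$-punctured sphere, so Theorem \ref{thm:general} applies to it. The ball $B_S(R)$ maps onto the ball of radius $R$ in this quotient. The fibers have size $O(R)$, because the exponent sum is injective on each coset of the center. This linear factor does not affect exponential decay.
\end{proof}

Apart from virtually cyclic groups, the first class includes rank-1 CAT(0) groups \cite[Section 8]{Osi} and groups quasi-isometric to well-behaved hierarchically hyperbolic groups with Morse elements \cite{GHPS}.

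\appendix

\section{Facts about $\delta$-hyperbolic spaces}\label{app}

We use two immediate consequences of our definition of hyperbolicity:
\begin{equation}\label{eq:four}
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta,\qquad d(w,[x,y])\le(x,y)_w+\delta.
\end{equation}

\begin{proof}[Proof of Fact \ref{fact:proj}]
The set $A$ is a finite union of $\langle\varphi\rangle$-orbits, which are quasi-geodesics at finite Hausdorff distance from one another. So nearest points exist, and by the Morse lemma there is $\sigma$ such that every geodesic with endpoints on an axis stays within $\sigma$ of that axis. Put $\epsilon=\sigma+\delta$.

Let $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$. The point of $[p,x]$ at distance $(x,q)_p$ from $p$ is within $\epsilon$ of $Y$, and $p$ is a nearest point of $Y$ to it. Hence $(x,q)_p\le\epsilon$, and likewise $(y,p)_q\le\epsilon$. Add these two inequalities and use $d(x,q)\le d(x,y)+d(y,q)$ and $d(y,p)\le d(x,y)+d(x,p)$. This gives $d(p,q)\le d(x,y)+2\epsilon$, so (1) holds for any $\theta\ge2\epsilon$.

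Since $(y,q)_p=d(p,q)-(y,p)_q\ge d(p,q)-\epsilon$ and $(x,q)_p\le\epsilon$, \eqref{eq:four} shows that
\begin{equation}\label{eq:pass}
d(p,q)>2\epsilon+\delta\quad\Longrightarrow\quad(x,y)_p\le\epsilon+\delta,
\end{equation}
and symmetrically for $(x,y)_q$. Suppose that $x,y\in Z$ and $d(p,q)>2\epsilon+\delta$. Then $p$ and $q$ are within $\epsilon+2\delta$ of $[x,y]$, hence within $\epsilon+2\delta+\sigma$ of $Z$. By Fact \ref{fact:E}, there is therefore a constant $\theta_0$ such that $d_Y(Z)\le\theta_0$ for all axes $Y\ne Z$.

For (2), assume by symmetry that $d(x,Z)\le d(x,Y)$. Take $y\in\pi_Z(x)$, and $p,q$ as above. Since $d(x,y)\le d(x,p)$, we have $d(p,y)\le2(x,y)_p$. Since $d(y,q)\le d(y,p)$, it follows that $d(p,q)\le4(x,y)_p$. Together with \eqref{eq:pass} this gives $d(p,q)\le4\epsilon+4\delta$. Thus $d_Y(x,Z)\le\theta_0+8\epsilon+8\delta$, and we may take $\theta=\theta_0+8\epsilon+8\delta+1$.
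\end{proof}

\begin{proof}[Proof of Fact \ref{fact:tau}]
Put $x_i=g^ix_0$, $l=d(x_0,x_1)$ and $r=(x_{-1},x_1)_{x_0}$. We may assume that $l>2r+2\delta$. We claim that $(x_0,x_{i+1})_{x_i}\le r+\delta$ for all $i\ge1$. For $i=1$ this product equals $r$. If the claim holds for $i$, then
\[
(x_0,x_i)_{x_{i+1}}=l-(x_0,x_{i+1})_{x_i}>r+\delta.
\]
As $(x_i,x_{i+2})_{x_{i+1}}=r$, \eqref{eq:four} gives the claim for $i+1$. Hence $d(x_0,x_{i+1})\ge d(x_0,x_i)+l-2r-2\delta$ for all $i\ge1$, and so $\tau(g)\ge l-2r-2\delta$.
\end{proof}

\end{document}
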